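\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dimP}{\dim_{\mathcal P}}
\DeclareMathOperator{\diam}{diam}

\title[Mass transference by Baire category]{Mass transference principle for arbitrary shapes: a Baire category proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koivusalo and Rams extended the mass transference principle of Beresnevich and Velani from balls to open sets of any shape. We give a short proof of their theorem, using the theorems of Fubini, Lebesgue and Baire in place of a Cantor set construction.
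\end{abstract}

\maketitle

\section{Introduction}

The points that belong to infinitely many members of a sequence $(A_i)$ of subsets of $\R^d$ form the set
\[
\limsup A_i=\bigcap_{n\ge1}\bigcup_{i\ge n}A_i .
\]
Sets of this form occur throughout metric number theory and fractal geometry, and the hard part of finding their dimension is usually the lower bound. A standard tool for this is a theorem of Beresnevich and Velani \cite{BV}, whose dimension part reads as follows. We write $\lambda$ for Lebesgue measure.

\begin{theorem}[Mass transference principle]
Suppose that the balls $B_i\subset[0,1]^d$ satisfy $\diam B_i\to0$ and $\lambda(\limsup B_i)=1$. If $a>1$ and $E_i$ is the ball of diameter $(\diam B_i)^a$ concentric with $B_i$, then $\dimH\limsup E_i\ge d/a$.
\end{theorem}

Wang, Wu and Xu \cite{WWX} replaced the smaller balls by rectangles. Koivusalo and Rams \cite{KR} then allowed arbitrary open sets $E_i\subset B_i$; their result is Theorem~\ref{thm:main} below. They build a Cantor subset of $\limsup E_i$, put a measure on it, and estimate the local dimension of that measure. Zhong \cite{Z} obtained the corresponding Hausdorff measure statement. See \cite{AD} for a survey.

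Several other approaches are known. Hussain and Simmons \cite{HS} gave a new proof for balls. Persson \cite{P} obtained a weaker bound for general shapes from Riesz energies and Falconer's theory of large intersections \cite{F2}. The closest works to ours are those of Eriksson-Bique \cite{E} and He \cite{H}, who simplified the subject by working with Hausdorff content and who also treat metric spaces. Eriksson-Bique proves a general content bound for limsup sets by intersecting successive levels of balls, controlling the constant lost between levels. He \cite{H} shows that $\limsup E_i$ lies in a strengthened large intersection class, defined by a lower content bound in every ball.

In this note we show that no quantitative bound has to be carried through the infinite intersection. Take a family of balls that is too small to cover $\limsup E_i$ if the theorem is true, and look at the compact set that it leaves uncovered. After a null set is discarded, every tail $\bigcup_{i\ge n}E_i$ is dense in this compact set, so Baire's theorem gives an uncovered point of $\limsup E_i$. The density follows from Fubini's theorem and the Lebesgue differentiation theorem. We construct no Cantor set or limit measure, select no disjoint subfamilies of $(B_i)$, and use no large intersection theory. The argument is modelled on the classical fact that density and fine topologies have the Baire property, see \cite{LMZ}.

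Section~\ref{sec:phi} recalls the singular value function of \cite{KR} and proves the one property of it that we need. Section~\ref{sec:results} contains the statements, and an example showing that the diameters of the balls must be assumed to tend to zero. The proofs are completed in Sections~\ref{sec:local}--\ref{sec:dim}.

\section{Singular value function}\label{sec:phi}

Let $B_r(x)$ be the open ball with centre $x$ and radius $r$, and let $v_d=\lambda(B_1(0))$. For $t\ge0$ and a nonempty bounded open set $E\subset\R^d$, Koivusalo and Rams define
\[
\varphi^t(E)=\sup_\mu\,\inf_{x\in E}\,\inf_{r>0}\frac{r^t}{\mu(B_r(x))},
\]
where $\mu$ runs over the Borel probability measures with $\mu(E)=1$. On ellipsoids this is comparable to Falconer's singular value function \cite{F1}.

The usual mass distribution argument bounds $\varphi^t(E)$ by the size of any cover of $E$. Since $E$ is open, the cover may even miss a null set. This observation takes the place of the smoothing of measures in \cite[Section 2]{KR}. Covers up to null sets also underlie Daviaud's essential Hausdorff content \cite{D}.

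\begin{lemma}\label{lem:cover}
If countably many open balls $D_j$, of radii $r_j$, cover $\lambda$-almost all of a nonempty bounded open set $E$, then
\[
\varphi^t(E)\le\sum_j(2r_j)^t .
\]
\end{lemma}

\begin{proof}
Let $0<a<\varphi^t(E)$. Choose a probability measure $\mu$ on $E$ with $\mu(B_r(x))\le r^t/a$ for all $x\in E$ and $r>0$. An open ball of radius $r$ either misses $E$ or lies in some $B_{2r}(x)$ with $x\in E$, so its measure is at most $(2r)^t/a$.

Put $N=E\setminus\bigcup_jD_j$. By Fubini's theorem, $\int\mu(N+z)\,dz=\lambda(N)=0$. Hence for almost every $z\in\R^d$ we have $\mu(N+z)=0$, and so
\[
\mu(E+z)\le\sum_j\mu(D_j+z)\le\frac1a\sum_j(2r_j)^t .
\]
Let $z\to0$ through such values. As $E$ is open, each point of $E$ eventually lies in $E+z$, so $\mu(E+z)\to1$. Thus $a\le\sum_j(2r_j)^t$.
\end{proof}

In particular, $\varphi^t$ vanishes identically when $t>d$.

\section{Statement of results}\label{sec:results}

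We prove the following theorem, which is \cite[Theorem 3.1]{KR}.

\begin{theorem}[Koivusalo and Rams]\label{thm:main}
Suppose that the balls $B_i\subset[0,1]^d$ satisfy $\diam B_i\to0$ and $\lambda(\limsup B_i)=1$, and that $E_i\subset B_i$ are nonempty open sets. Put
\[
s=\sup\bigl\{t\ge0 \bigm| \lambda\bigl(\limsup\{B_i\mid\varphi^t(E_i)\ge\lambda(B_i)\}\bigr)=1\bigr\}.
\]
Then
\[
\dimH\limsup E_i\ge s\qquad\text{and}\qquad\dimP\limsup E_i=d .
\]
\end{theorem}

The bound on the Hausdorff dimension comes from a statement about covers.

\begin{theorem}\label{thm:aux}
Let $B_i$ and $E_i$ be as in Theorem~\ref{thm:main}. Suppose that $0<t\le d$, $c>0$, and
\begin{equation}\label{eq:hyp}
\varphi^t(E_i)\ge c\,\lambda(B_i)\qquad\text{for all } i.
\end{equation}
If countably many open balls $D_j$, of radii $r_j\le1$, cover $\limsup E_i$ and $\sum_jr_j^t<\infty$, then they cover $\lambda$-almost all of $[0,1]^d$.
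\end{theorem}

This also gives information at the critical exponent, known from \cite{Z,H}.

\begin{corollary}\label{cor:measure}
Under the assumptions of Theorem~\ref{thm:aux}, the Hausdorff measure $\cH^t(\limsup E_i)$ is positive. It is infinite if $t<d$.
\end{corollary}

\begin{remark}
One may replace $\varphi^t$ in \eqref{eq:hyp} by the Hausdorff content $\cH^t_\infty$, as in \cite[Corollary 3.4]{KR}. Indeed, by Frostman's lemma \cite[Theorem 8.8]{M}, a bounded open set $E$ carries a measure $\nu$ with $\nu(B_r(x))\le r^t$ for all $x$ and $r$, and $\nu(E)\ge c_d\cH^t_\infty(E)$, where $c_d>0$ depends only on $d$. So $\varphi^t(E)\ge c_d\cH^t_\infty(E)$. Frostman's lemma is not used elsewhere in this note.
\end{remark}

The condition $\diam B_i\to0$ is not written in the statement in \cite{KR}, but it is assumed in the proof there (see the start of Section 4), and it is included when the theorem is quoted in \cite{H}. Without it the theorem is false.

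\begin{example}
By Vitali's covering theorem, there are disjoint open discs $P_k\subset[0,1]^2$, of radii $\rho_k\le1/7$, that cover almost all of the square. For $m\ge1$, let $E_{k,m}$ consist of the points of $P_k$ whose height above its centre lies strictly between $\rho_k/(m+2)$ and $\rho_k/(m+1)$. This open set contains a segment of length $\rho_k$. Taking for $\mu$ the normalized length on that segment, we get
\[
\varphi^1(E_{k,m})\ge\rho_k/2\ge\pi\rho_k^2=\lambda(P_k).
\]
List the pairs $(P_k,E_{k,m})$ as a sequence $(B_i,E_i)$. Each disc occurs infinitely often, so $\lambda(\limsup B_i)=1$ and $s\ge1$. However, the sets $E_i$ are pairwise disjoint, so $\limsup E_i$ is empty.
\end{example}

Theorem~\ref{thm:aux} is proved in two steps. First we show that, near almost every uncovered point, the balls $D_j$ contribute very little to $\sum_j r_j^t$. By Lemma~\ref{lem:cover} they then cannot cover almost all of a set $E_i$ coming from a small ball $B_i$ around such a point. This is what is needed to apply Baire's theorem.

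\section{Estimating the local size of a cover}\label{sec:local}

\begin{lemma}\label{lem:local}
Let $0<t\le d$, and let $D_j$ be open balls of radii $r_j\le1$ with $\sum_jr_j^t<\infty$. Then for $\lambda$-almost every $x\notin\bigcup_jD_j$,
\begin{equation}\label{eq:local}
\sum_{j:\,D_j\cap B_r(x)\ne\emptyset}r_j^t=o(r^d)\qquad\text{as } r\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $g=\sum_jr_j^{t-d}\,\mathbf 1_{D_j}$ has integral $v_d\sum_jr_j^t<\infty$, and it vanishes outside $\bigcup_jD_j$. By the Lebesgue differentiation theorem, almost every $x\notin\bigcup_jD_j$ satisfies $\int_{B_{3r}(x)}g\,d\lambda=o(r^d)$.

If $D_j$ meets $B_r(x)$, then $D_j\cap B_{3r}(x)$ contains a ball of radius $\min(r,r_j)$: contract $D_j$, if necessary, towards a point of $D_j\cap B_r(x)$. Summing over these $j$ and using $r_j^{t-d}\ge1$, we get
\[
\sum\min(r^d,r_j^t)\le\sum r_j^{t-d}\min(r,r_j)^d\le\frac1{v_d}\int_{B_{3r}(x)}g\,d\lambda=o(r^d).
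\]
For small $r$ the sum on the left is therefore less than $r^d$, so each of its terms equals $r_j^t$.
\end{proof}

\section{Finding an uncovered point}\label{sec:baire}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Suppose that the compact set $G=[0,1]^d\setminus\bigcup_jD_j$ has positive measure, and let $K$ be the support of $\lambda|_G$. Then $K$ is a nonempty compact subset of $G$, we have $\lambda(G\setminus K)=0$, and every open set that meets $K$ does so in positive measure.

We claim that each of the open sets $U_n=\bigcup_{i\ge n}E_i$ meets $K$ in a dense subset of $K$. Let $V$ be an open set meeting $K$. Since $\lambda(V\cap K)>0$, there is a point $x\in V\cap K$ that lies in infinitely many $B_i$ and satisfies \eqref{eq:local}. If $x\in B_i$, then $E_i\subset B_r(x)$ with $r=2\diam B_i$, and $\lambda(B_i)$ is a fixed multiple of $r^d$. As $\diam B_i\to0$, we can therefore choose $i\ge n$ such that $B_i\subset V$ and
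\[
\sum_{j:\,D_j\cap E_i\ne\emptyset}(2r_j)^t<c\,\lambda(B_i)\le\varphi^t(E_i).
\]
By Lemma~\ref{lem:cover}, the balls $D_j$ do not cover almost all of $E_i$. That is, $\lambda(E_i\cap G)>0$, and hence $E_i$ meets $K$. Since $E_i\subset V\cap U_n$, the claim follows.

By Baire's theorem, $K$ contains a point of $\bigcap_nU_n=\limsup E_i$. This point lies in none of the $D_j$, a contradiction.
\end{proof}

\section{Estimating the dimensions}\label{sec:dim}

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
Cover $\limsup E_i$ by open balls $D_j$ of radii $r_j\le\delta\le1$. If $\sum_jr_j^t$ is finite, Theorem~\ref{thm:aux} gives
\[
1\le\sum_j\lambda(D_j)\le v_d\,\delta^{d-t}\sum_jr_j^t .
\]
So in every case $\sum_jr_j^t\ge\delta^{t-d}/v_d$. Using only open balls in the definition of $\cH^t$ changes it by at most a constant factor, so both assertions follow on letting $\delta\to0$.
\end{proof}

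\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t>0$ belong to the set whose supremum is $s$. Then $t\le d$, since otherwise $\varphi^t$ vanishes. Corollary~\ref{cor:measure}, applied to the subsequence on which $\varphi^t(E_i)\ge\lambda(B_i)$, gives $\dimH\limsup E_i\ge t$. Hence $\dimH\limsup E_i\ge s$.

For the packing dimension we use the standard argument for dense $G_\delta$-sets, which is also pointed out in \cite{KR}. Recall that $\dimP A$ is the infimum, over all countable covers of $A$ by compact sets $F_k$, of the supremum of the upper box dimensions of the $F_k$; see \cite[Chapter 5]{M}. Every open ball in $[0,1]^d$ meets $\limsup B_i$, and so contains $B_i$, and with it the nonempty set $E_i$, for infinitely many $i$. Thus the closed sets $[0,1]^d\setminus\bigcup_{i\ge n}E_i$ are nowhere dense. If compact sets $F_k$ cover $\limsup E_i$, then together with these nowhere dense sets they cover the cube. By Baire's theorem some $F_k$ contains a ball, and so has box dimension $d$. Hence $\dimP\limsup E_i=d$.
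\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:aux} also allows the two refinements treated in \cite{H}. First, the set $K$ depends only on the balls $D_j$. The theorem therefore holds for an intersection of countably many limsup sets, each satisfying its assumptions with the same $t$. Second, $r^t$ may be replaced throughout, including in the definition of $\varphi^t$, by a positive nondecreasing function $f(r)$ for which $f(r)/r^d$ is nonincreasing. One then uses $f(2r)\le2^df(r)$, and in Lemma~\ref{lem:local} one takes $g=\sum_jf(r_j)r_j^{-d}\,\mathbf 1_{D_j}$ and sums $\min(f(1)r^d,f(r_j))$.
\end{remark}

\begin{thebibliography}{WWX}

\bibitem[AD]{AD}
D. Allen, E. Daviaud,
\newblock A survey of recent extensions and generalisations of the Mass Transference Principle,
\newblock arXiv:2306.15535.

\bibitem[BV]{BV}
V. Beresnevich, S. Velani,
\newblock A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures,
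\newblock {\it Ann. of Math.} 164 (2006), 971--992.

\bibitem[D]{D}
E. Daviaud,
\newblock A dimensional mass transference principle for Borel probability measures and applications,
\newblock arXiv preprint, 2022.

\bibitem[E]{E}
S. Eriksson-Bique,
\newblock A new Hausdorff content bound for limsup sets,
\newblock arXiv:2201.13412.

\bibitem[F1]{F1}
K. J. Falconer,
\newblock The Hausdorff dimension of self-affine fractals,
\newblock {\it Math. Proc. Cambridge Philos. Soc.} 103 (1988), 339--350.

\bibitem[F2]{F2}
K. J. Falconer,
\newblock Sets with large intersection properties,
\newblock {\it J. London Math. Soc.} 49 (1994), 267--280.

\bibitem[H]{H}
Y. He,
\newblock A unified approach to mass transference principle and large intersection property,
\newblock arXiv:2402.00513.

\bibitem[HS]{HS}
M. Hussain, D. Simmons,
\newblock A general principle for Hausdorff measure,
\newblock {\it Proc. Amer. Math. Soc.} 147 (2019), 3897--3904.

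\bibitem[KR]{KR}
H. Koivusalo, M. Rams,
\newblock Mass transference principle: from balls to arbitrary shapes,
\newblock {\it Int. Math. Res. Not.} (2021), doi:10.1093/imrn/rnz352. References here are to the preprint, arXiv:1812.08557.

\bibitem[LMZ]{LMZ}
J. Luke\v s, J. Mal\'y, L. Zaj\'{\i}\v cek,
\newblock {\it Fine Topology Methods in Real Analysis and Potential Theory},
\newblock Lecture Notes in Mathematics 1189, Springer, 1986.

\bibitem[M]{M}
P. Mattila,
\newblock {\it Geometry of Sets and Measures in Euclidean Spaces},
\newblock Cambridge University Press, 1995.

\bibitem[P]{P}
T. Persson,
\newblock A mass transference principle and sets with large intersections,
\newblock arXiv:1911.10399.

\bibitem[WWX]{WWX}
B.-W. Wang, J. Wu, J. Xu,
\newblock Mass transference principle for limsup sets generated by rectangles,
\newblock {\it Math. Proc. Cambridge Philos. Soc.} 158 (2015), 419--437.

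\bibitem[Z]{Z}
W. Zhong,
\newblock Mass transference principle: from balls to arbitrary shapes: measure theory,
\newblock {\it J. Math. Anal. Appl.} 495 (2021).

\end{thebibliography}

\end{document}
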